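\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\St}{{\mathbb S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title[Arnold tongues and conformal measures]{A dichotomy for the regularity of Arnold tongues and conformal measures of circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
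By work of Douady and Yoccoz, the circle diffeomorphisms with a given irrational rotation number $\alpha$ form a $C^1$ hypersurface, on which the conformal measures vary continuously. We determine exactly when this can be improved. For analytic maps, the hypersurface and the measures are known to be real-analytic if $\alpha$ satisfies Herman's condition. We prove that for every other $\alpha$ the hypersurface is not $C^{1+\epsilon}$ for any $\epsilon>0$, and no conformal measure except Lebesgue measure depends H\"older continuously on the map. This applies in particular to the measures driving the Loewner evolution of hedgehogs. The same alternative holds near rotations, with the Brjuno condition as threshold, and for $C^\infty$ maps, with the Diophantine condition as threshold.

\smallskip
\begin{center}{\em AMS Subject Classification: 37E10, 37F50}\end{center}
\end{abstract}

\maketitle
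\tableofcontents

\section{Introduction}

A circle diffeomorphism will be represented by a lift, that is, an increasing diffeomorphism $f$ of $\R$ commuting with $T(z)=z+1$. Its rotation number is written $\rho(f)$. For irrational $\alpha$ there is exactly one real number $a=a_\alpha(f)$ with $\rho(f+a)=\alpha$. The diffeomorphisms of rotation number $\alpha$ thus form the zero set of $a_\alpha$. For a family $(f_t)$, the graph of $t\mapsto a_\alpha(f_t)$ is the {\it Arnold tongue} of rotation number $\alpha$ (\cite{arnold}).

\medskip

Douady and Yoccoz (\cite{dy}) attached to each $C^2$ diffeomorphism with irrational rotation number, and each real $s$, a unique {\it $s$-conformal} probability measure, which depends continuously on the map. For $s=0$ it is the invariant measure, and for $s=1$ it is Lebesgue measure. For $s=-1$ it determines the tangent hyperplane to $\{\rho=\alpha\}$, so that irrational tongues are $C^1$.

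The exponent $s=2$ appears in the theory of hedgehogs of P\'erez-Marco (\cite{pm97}). Biswas (\cite{biswas}) showed that growing the hedgehogs of analytic circle maps defines a semigroup on the space of maps with rotation number $\alpha$, and that the associated Loewner equation is driven by the $2$-conformal measures, up to reflection. He points out that this space has no evident differentiable structure. Our purpose is to find out how regular the space and these measures really are.

\medskip

Positive answers are known wherever a linearization theorem is available. They follow from the theorems of Herman and Yoccoz for smooth maps and Diophantine $\alpha$ (\cite{herman}, \cite{y84}; see also \cite{ll}). For analytic maps they follow from the theorems of Yoccoz and Risler (\cite{y02}, \cite{risler}; see also \cite{gy}), under the Brjuno condition near rotations and under Herman's condition $\HH$ in general. For the remaining rotation numbers, we know of no earlier improvement of the Douady--Yoccoz theorem valid for all families, and of no earlier example limiting it. We show that each of the three arithmetic conditions marks a jump from full regularity to the failure of every H\"older estimate.

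\medskip

\noindent{\bf Notation:} We write $R_\alpha(z)=z+\alpha$ and $\St_\sigma=\{2\pi|\Im z|<\sigma\}$. The Banach space of bounded $1$-periodic holomorphic functions on $\St_\sigma$ which are real on $\R$ is denoted by $E_\sigma$. Probability measures on $\R/\Z$ carry the distance $d(\mu,\nu)=\sup\{\int\psi\,d(\mu-\nu):\operatorname{Lip}\psi\le1\}$. When $\alpha$ and a family $(f_t)$ are given, we put $a(t)=a_\alpha(f_t)$, and $\mu_s(t)$ is the $s$-conformal measure of $f_t+a(t)$. A family is analytic (or smooth) if $f_t(z)$ is so in $(t,z)$.

\begin{defn}
Let $\rho(g)=\alpha$ and let $\varphi$ be a smooth periodic function. The pair $(g,\varphi)$ is {\it rough} if the family $f_t=g+t\varphi$ satisfies, for every $\epsilon>0$ and every $s\ne1$,
$$
\limsup_{t\to0^+}\frac{|a(t)+a(-t)-2a(0)|}{t^{1+\epsilon}}=\infty,\qquad
\limsup_{t\to0^+}\frac{d(\mu_s(t),\mu_s(-t))}{t^{\epsilon}}=\infty .
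$$
\end{defn}

For a rough pair the tongue is not $C^{1+\epsilon}$ near $0$, and $\mu_s$ is not H\"older continuous at $0$.

\begin{theorem}\label{global} (Analytic maps). Let $\alpha$ be irrational.

\smallskip\noindent (i) If $\alpha\in\HH$, then in every analytic family the tongue and the densities of the measures $\mu_s(t)$ are real-analytic.

\smallskip\noindent (ii) If $\alpha\notin\HH$, there are an analytic diffeomorphism $g$ with $\rho(g)=\alpha$, and $\sigma>0$, such that $(g,\varphi)$ is rough for a residual set of $\varphi\in E_\sigma$.
\end{theorem}

\begin{theorem}\label{local} (Analytic maps near a rotation). Let $\alpha$ be irrational and $\sigma>0$.

\smallskip\noindent (i) If $\alpha$ is a Brjuno number, the conclusion of Theorem \ref{global}(i) holds for analytic families in some $E_\sigma$-neighbourhood of $R_\alpha$.

\smallskip\noindent (ii) Otherwise, every $E_\sigma$-neighbourhood of $R_\alpha$ contains a map $g$ with $\rho(g)=\alpha$ such that $(g,\varphi)$ is rough for a residual set of $\varphi\in E_\sigma$.
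\end{theorem}

\begin{theorem}\label{smooth} (Smooth maps). Let $\alpha$ be irrational.

\smallskip\noindent (i) If $\alpha$ is Diophantine, then in every smooth family the tongue and the densities of the measures $\mu_s(t)$ are smooth.

\smallskip\noindent (ii) If $\alpha$ is Liouville and $g$ is smoothly conjugate to $R_\alpha$, then $(g,\varphi)$ is rough for a residual set of $\varphi\in C^\infty(\R/\Z)$. Moreover the tongue of a generic smooth family is not $C^{1+\epsilon}$ on any interval, for any $\epsilon>0$.
\end{theorem}

In particular, Herman's condition can be recognized from a very weak regularity property.

\begin{cor} For irrational $\alpha$ the following are equivalent:

\smallskip\noindent (a) $\alpha\in\HH$;

\noindent (b) in each analytic family, the tongue is locally $C^{1+\epsilon}$ for some $\epsilon>0$;

\noindent (c) in each analytic family, the Loewner measure $\mu_2(t)$ is locally H\"older continuous.

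\smallskip\noindent In (c) the exponent $2$ may be replaced by any $s\neq1$.
\end{cor}

Parts (i) are consequences of the results just cited, and the new content is in parts (ii). These concern constructed or generic families. We claim nothing about Arnold's standard family.

\medskip

The proof approximates $g$ by maps of finite order, in the spirit of Anosov and Katok (\cite{ak}). At such a map the boundary of the rational tongue has a corner, as has been familiar since \cite{arnold}, and a nearby irrational tongue must follow the corner. The difficulty is to produce corners which are sharp enough for {\it every} $\alpha\notin\HH$, while keeping the maps holomorphic on a fixed strip. For this we use the gluing method of Yoccoz (\cite{y95}, \cite{y02}), in a form depending holomorphically on the glued map. We combine it with an arithmetic estimate showing that the failure of $\HH$, however slight, always leaves enough room.

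In section 7 we give an explicit rough family, and show that no modulus of continuity can be added to the $C^1$ conclusion of Douady and Yoccoz.

\section{Tongues and conformal measures}

We recall some standard facts. Monotonicity of the rotation number gives
\begin{equation}\label{lip}
|a_\alpha(f)-a_\alpha(\tilde f)|\le\sup|f-\tilde f| .
\end{equation}
If $\rho(f)=\alpha$ is irrational and $p$, $q\geq 1$ are integers, then $f^q-T^p$ never vanishes, and it takes the value $q\alpha-p$ somewhere. A probability measure $\mu$ is $s$-conformal for $f$ if
\begin{equation}\label{conf}
\int\psi\,d\mu=\int(\psi\circ f)\,(f')^s\,d\mu
\end{equation}
for all continuous periodic $\psi$. It is then $s$-conformal for the iterates of $f$. If $f=h\circ R_\alpha\circ h^{-1}$ with $h$ smooth, its density is proportional to $(h')^{s-1}\circ h^{-1}$.

We shall use the following two theorems.

\begin{theorem}\label{lin} (Herman, Yoccoz \cite{herman}, \cite{y84}, \cite{y02}). A smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation. An analytic one with rotation number in $\HH$ is analytically conjugate to a rotation.
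\end{theorem}

\begin{theorem}\label{normal} (Risler \cite{risler}; Herman, see \cite{bost}). Let $\alpha$ be a Brjuno number and $\sigma>0$. For small $\varphi\in E_\sigma$ one can write
$$R_\alpha+\varphi+c(\varphi)=h_\varphi\circ R_\alpha\circ h_\varphi^{-1},$$
where the constant $c(\varphi)$ and the analytic diffeomorphism $h_\varphi$ depend analytically on $\varphi$, and $h_0=\id$. If $\alpha$ is Diophantine, the same holds for small $\varphi\in C^\infty(\R/\Z)$, with $h_\varphi$ smooth and with smooth dependence.
\end{theorem}

\section{Approximation by maps of finite order}

Let $g_n$ be a smooth circle diffeomorphism with $g_n^{q_n}=T^{p_n}$. For periodic $\varphi$ put
$$
L_n\varphi=\frac{\partial}{\partial t}\Big|_{t=0}(g_n+t\varphi)^{q_n}
=\sum_{j=0}^{q_n-1}\big(Dg_n^{\,q_n-1-j}\circ g_n^{j+1}\big)\,(\varphi\circ g_n^j).
$$
We have $L_n1\ge1$. Writing $\osc$ for the maximum minus the minimum, we define a seminorm
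$$\omega_n(\varphi)=\osc(L_n\varphi/L_n1).$$
It measures the corner of the rational tongue at $g_n$ in the direction $\varphi$. Let $E$ be either $E_\sigma$ or $C^\infty(\R/\Z)$.

\begin{defn}\label{res}
A smooth diffeomorphism $g$ with irrational rotation number $\alpha$ is {\it $E$-resonant} if there are maps $g_n$ as above, numbers $P_n\ge q_n$ tending to infinity, and a bounded sequence $(\varphi_n)$ in $E$, such that:

\smallskip\noindent (R1) $Dg_n^j\le P_n$ for all $j$;

\noindent (R2) $\|g-g_n\|_{C^k}+|q_n\alpha-p_n|=O(P_n^{-N})$ for all $k$ and $N$;

\noindent (R3) $\omega_n(\varphi_n)\ge1/P_n$.
\end{defn}

\begin{prop}\label{crit} Assume (R1) and (R2). If $\varphi$ is smooth and $\omega_n(\varphi)\ge P_n^{-2}$ for infinitely many $n$, then $(g,\varphi)$ is rough. If $g$ is $E$-resonant, the set of such $\varphi$ is residual in $E$.
\end{prop}

\pf By (R3), the continuous seminorms $P_n^2\omega_n$ are not equicontinuous on $E$. The last assertion therefore follows from the Banach--Steinhaus theorem.

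Fix $\varphi$ and $s\ne1$. We consider only large $n$ with $\omega_n(\varphi)\ge P_n^{-2}$, and drop the index from $p,q,P,L$. Put $w=L1$ and $\omega=\omega_n(\varphi)$, so that $1\le w\le P^2$. Fix a large $N$ and let $t=P^{-N}$. The letter $\kappa$ denotes exponents which may change from line to line, but are independent of $n$ and $N$.

\medskip

{\it Expansion of the iterate.} Let $f_\pm=g\pm t\varphi+a(\pm t)$. By \eqref{lip} and (R2), $f_\pm-g_n=O(t)$ in each $C^k$ norm. Let $f$ be a convex combination of $g_n$ and $f_\pm$. The errors $e_j=f^j(z)-g_n^j(z)$ satisfy
$$e_{j+1}=g_n'(g_n^j(z))\,e_j+O(e_j^2+t).$$
By (R1) and induction, $e_j=O(P^2t)$ for $j\le q$. Hence
$$Df^j/Dg_n^j=(1+O(P^2t))^j\le2\qquad(j\le q).$$
The chain rule now bounds any fixed derivative of $f^j$, $j\le q$, by $P^\kappa$. In particular $w$ and $L\varphi$ have $C^3$ norms at most $P^\kappa$. Taylor's formula along the segment from $g_n$ to $f_\pm$, together with (R2), gives
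\begin{equation}\label{taylor}
f_\pm^q-T^p=\pm tL\varphi+a(\pm t)\,w+O(P^\kappa t^2)\qquad\hbox{in }C^1 .
\end{equation}

\medskip

{\it The tongue.} Let $\varsigma$ be the sign of $q\alpha-p$, and put
$$v=\varsigma L\varphi/w,\qquad u_+=v-\min v,\qquad u_-=\max v-v .$$
Thus $u_++u_-=\omega$. The function $\varsigma(f_\pm^q-T^p)$ is positive, and its minimum is at most $|q\alpha-p|=O(t^2)$. Dividing \eqref{taylor} by $w$ and taking minima, we find
$$\varsigma a(t)=-t\min v+O(P^\kappa t^2),\qquad \varsigma a(-t)=t\max v+O(P^\kappa t^2).$$
Since $a(0)=0$, it follows that
\begin{equation}\label{corner}
|a(t)+a(-t)-2a(0)|=t\omega+O(P^\kappa t^2).
\end{equation}
For $N$ large this is at least $\frac12t^{1+2/N}$. As $N$ is arbitrary, the first condition for roughness holds.

\medskip

{\it The measures.} Substituting the values of $a(\pm t)$ in \eqref{taylor} gives
$$f_\pm^q-T^p=\varsigma t\,wu_\pm+O(P^\kappa t^2)\qquad\hbox{in }C^1.$$
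Apply \eqref{conf} to $f_\pm^q$, expand to first order, and divide by $t$. For smooth periodic $\psi$ we obtain
$$\Big|\int\big(wu_\pm\psi'+s(wu_\pm)'\psi\big)\,d\mu_s(\pm t)\Big|\le P^\kappa t\,\|\psi\|_{C^2}.$$
Put $\Delta=t+d(\mu_s(t),\mu_s(-t))$. We may use the measure $\mu_s(t)$ in both inequalities if we replace $t$ by $\Delta$ on the right. Substitute $\psi=w^{-s}\theta$, and let $\nu=w^{1-s}\mu_s(t)$, a measure of mass $|\nu|\ge P^{-\kappa}$. The inequalities become
\begin{equation}\label{weak}
\Big|\int(u_\pm\theta'+su_\pm'\theta)\,d\nu\Big|\le P^\kappa\Delta\,\|\theta\|_{C^2}.
\end{equation}
Adding them and dividing by $\omega$ gives $|\int\theta'd\nu|\le P^\kappa\Delta\|\theta\|_{C^2}$. Every periodic function is the sum of its mean and a derivative. Hence, for smooth periodic $\chi$,
$$\Big|\int\chi\,d\nu-|\nu|\int_0^1\chi\,dz\Big|\le P^\kappa\Delta\,\|\chi\|_{C^1}.$$
Take $\chi=u_+u_+''+s(u_+')^2$, which is the integrand in \eqref{weak} for $\theta=u_+'$. Its mean is $(s-1)\int_0^1(u_+')^2dz$, and $\int_0^1(u_+')^2dz\ge\omega^2$. Therefore
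$$|s-1|\,|\nu|\,\omega^2\le P^\kappa\Delta,$$
and so $\Delta\ge P^{-\kappa}$. For $N>\kappa$ this gives $d(\mu_s(t),\mu_s(-t))\ge\frac12t^{\kappa/N}$, which proves the second condition. $\diamond$

\section{Heights and the Herman condition}

We may assume $0<\alpha<1$. Write $\alpha_0=\alpha$ and $1/\alpha_j=b_{j+1}+\alpha_{j+1}$ for its continued fraction expansion. Let $p_n/q_n=[b_1,\dots,b_n]$ and $\ell_j=\log(1/\alpha_j)$. We have $\alpha_j\alpha_{j+1}<1/2$ and
\begin{equation}\label{cf}
q_n\le e^{\ell_0+\dots+\ell_{n-1}}\le2q_n,\qquad|q_n\alpha-p_n|\le e^{-\ell_n}.
\end{equation}
The Brjuno function is $B(\alpha)=\sum_{j\ge0}\alpha_0\cdots\alpha_{j-1}\ell_j$, and $\alpha$ is a Brjuno number if it is finite. For $x\ge0$ let
$$
r_\alpha(x)=1+\int_0^x\min(e^\tau,1/\alpha)\,d\tau=
\begin{cases}e^x,&x\le\log(1/\alpha),\\ (x-\log(1/\alpha)+1)/\alpha,&x\ge\log(1/\alpha),\end{cases}
$$
and put $r_j=r_{\alpha_j}$. By an {\it orbit} we mean a sequence $(X_j)_{j\ge k}$ of nonnegative numbers with $X_{j+1}=r_j(X_j)$.

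Following Yoccoz (\cite{y02}), $\alpha\in\HH$ means that $\alpha$ is a Brjuno number, and that for every $k$ the orbit with $X_k=0$ satisfies $X_j\ge B(\alpha_j)$ for some $j\ge k$.

\medskip

The functions $r_j$ are convex, with $r_j'\ge1$ and $r_j(0)=1$. Hence $r_j(x)/(x+1)$ is nondecreasing. Of two consecutive indices, at least one has $1/\alpha_j\ge\sqrt2$. For such an index $r_j(x)\ge\sqrt2\,x$, and $r_j'\ge\sqrt2$ on $[1,\infty)$. So any nonnegative sequence with $x_{j+1}\ge r_j(x_j)$ tends to infinity and satisfies $x_{j+2}\ge\sqrt2\,x_j$. We use this geometric growth without further comment.

Call an orbit {\it low} if $X_j<\ell_j$ for infinitely many $j$. An orbit lying below a low orbit is low.

\begin{lemma}\label{low} If $\alpha$ is not a Brjuno number, every orbit is low. If $\alpha$ is a Brjuno number outside $\HH$, there is a low orbit $X$ with $\log q_n=o(X_n)$.
\end{lemma}

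\pf If $X$ is not low, then $X_j=\ell_j-1+\alpha_jX_{j+1}$ for all large $j$. Since $1+\alpha_j+\alpha_j\alpha_{j+1}+\dots\le4$, iterating this relation gives
\begin{equation}\label{notlow}
B(\alpha_j)\le X_j+4\qquad\hbox{for large }j.
\end{equation}
This proves the first assertion.

Now let $\alpha$ be a Brjuno number outside $\HH$. Then some orbit $Y$ satisfies $Y_j<B(\alpha_j)$ for all $j$. Choose $k$ with $Y_k\ge20$. Gaps between orbits do not decrease, so by \eqref{notlow} the orbit starting from $Y_k-5$ is low. On the other hand, an orbit with $X_k\ge B(\alpha_k)$ satisfies $X_j\ge B(\alpha_j)\ge\ell_j$ for all $j\ge k$, and is not low. We can therefore choose a low orbit $X$ and an orbit $X^+$ which is not low, with $X_k\ge10$ and $X_k^+\le X_k+1$.

We claim that $X_j^+\le e^{X_j/2}$ for all $j\ge k$. This holds for $j=k$, so it suffices to check that
$$r_j(e^{x/2})\le e^{r_j(x)/2}\qquad(x\ge10).$$
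If $x\le\ell_j$, the left side is at most $\exp(e^{x/2})$, and the right side is $\exp(e^x/2)$. If $x>\ell_j$, the left side is at most $1+e^{\ell_j+x/2}\le e^{(1+x+2\ell_j)/2}$, while
$$r_j(x)\ge1+x+\int_0^x\min(\tau,\ell_j)\,d\tau\ge1+x+2\ell_j .$$
The claim follows.

For large $j$ we thus have $\ell_j\le X_j^+\le e^{X_j/2}$. If $X_j\le\ell_j$, then $X_{j+1}=e^{X_j}\ge\ell_j^2$. If $X_j>\ell_j$, then $X_{j+1}\ge e^{\ell_j}\ge\ell_j^2$. In both cases $\ell_j\le\sqrt{X_{j+1}}$. By \eqref{cf}, $\log q_n=O(\sqrt{X_n})$. $\diamond$

\medskip

Each step of our construction will lose a fixed amount $C_0\ge1$ of height. The next lemma shows that this loss can be afforded.

\begin{lemma}\label{pert} Let $X$ be a low orbit. Suppose that $0\le\xi_k\le X_k-10C_0$ and $\xi_{j+1}=r_j(\xi_j+C_0)$ for $j\ge k$. Then $\xi_j/X_j\to0$.
\end{lemma}

\pf Let $d_j=X_j-\xi_j$. By convexity, $d_{j+1}\ge r_j'(\xi_j+C_0)(d_j-C_0)$. By induction,
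$$d_{j+1}\ge d_j-C_0,\qquad d_{j+2}\ge\sqrt2\,(d_j-2C_0),$$
so that $d_j\ge C_0$ for all $j$ and $d_j\to\infty$. At the infinitely many indices with $X_j<\ell_j$ we have $\xi_{j+1}/X_{j+1}=e^{C_0-d_j}$, which tends to $0$. At every index, the monotonicity of $r_j(x)/(x+1)$ gives
$$\frac{\xi_{j+1}}{X_{j+1}}\le\frac{\xi_j+C_0+1}{X_j+1}\le\frac{\xi_j}{X_j}+\frac{C_0+1}{X_j}.$$
Since $\sum1/X_j$ converges, the lemma follows. $\diamond$

\begin{prop}\label{heights} Let $\alpha\notin\HH$ and $C_0\ge1$. There are $m\ge0$, numbers $x_j\ge1$ for $j\ge m$, and an infinite set $\NN$ of indices greater than $m$, such that
$$y_{j+1}:=r_j(x_j+C_0)\le x_{j+1}\qquad(j\ge m)$$
and
\begin{equation}\label{room}
\frac{y_n+\log q_n}{\min(x_n,\ell_n)}\longrightarrow0\qquad(n\to\infty,\ n\in\NN).
\end{equation}
If $\alpha$ is not a Brjuno number, we may take $m=0$ and $x_0$ arbitrarily large.
\end{prop}

\pf We put $x_j=y_j$ for $j>m$ outside $\NN$, and choose the elements of $\NN$ one at a time. Let $k$ be the last index chosen, with $k=m$ at the start. Let $\xi$ be the sequence with $\xi_k=x_k$ and $\xi_{j+1}=r_j(\xi_j+C_0)$. It suffices to choose the next index $n$ and a number $x_n\ge y_n=\xi_n$ so that the quotient in \eqref{room} is as small as we wish, and so that the process can continue.

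Suppose that $\alpha$ is a Brjuno number, and take $X$ from Lemma \ref{low}. Start with $m$ so large that $X_m\ge20C_0$, and put $x_m=X_m/2$. Given $x_k=X_k/2$, Lemmas \ref{low} and \ref{pert} give $\xi_n+\log q_n=o(X_n)$. Choose a large $n$ with $X_n<\ell_n$, and put $x_n=X_n/2$.

Suppose that $\alpha$ is not a Brjuno number, and start with $m=0$ and any $x_0\ge1$. All orbits are low, so Lemma \ref{pert} shows that $\ell_j/\xi_j$ is unbounded. Given $M\ge1$, let $n>k$ be the first index with $\ell_n>M\xi_n$. Note that $n\to\infty$ as $M\to\infty$. For $k<j<n$ we have
$$\ell_j\le M\min(\xi_j,\ell_j)\le M\log\xi_{j+1}.$$
Also $n-k=O(\log\xi_n)$. Hence $\log q_n\le O(1)+M\cdot O(\log^2\xi_n)$, with constants independent of $M$. It follows that $(\xi_n+\log q_n)/\ell_n\to0$ as $M\to\infty$. Choose $M$ large and put $x_n=\ell_n$. $\diamond$

\section{Inverse renormalization}

The construction in this section is a version of Yoccoz's (\cite{y02}). We give the proof because we need holomorphic dependence on the data and a distortion bound.

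For a periodic holomorphic function $\varphi$ on $\St_y$, not necessarily real, put
$$|\varphi|_y=\sup_{z\in\St_y}|\varphi(z)|\,e^{y-2\pi|\Im z|}.$$
Then $|\varphi|_y\le e^{y-x}|\varphi|_x$ for $y\le x$. Let $\UU(\beta,y)$ be the complex ball $\{G:|G-R_\beta|_y<\delta\}$, where $\delta>0$ is a small absolute constant.

\begin{lemma}\label{glue} There are absolute constants $C_0$ and $C$ with the following property. Let $0<\alpha<1$ and $1/\alpha=b+\beta$, with $b$ an integer and $0\le\beta<1$. Let $x\ge0$ and $y=r_\alpha(x+C_0)$. Then there is a holomorphic map $I$ on $\UU(\beta,y)$ whose values $F=I(G)$ commute with $T$, are holomorphic on $\St_{x+1}$, and satisfy $|F-\id|\le C$ there. For real $G$:

\smallskip\noindent (i) $F$ is a circle diffeomorphism, and there is an increasing analytic diffeomorphism $h$ of $\R$, depending continuously on $G$ in $C^1_{\rm loc}$, with
$$h\circ(T^b\circ G)=T\circ h,\qquad h\circ T=F\circ h ;$$

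\noindent (ii) on some interval $J$ with $h(J)$ of length $1$, we have $\max h'/\min h'\le Ce^{2x}\alpha^{-2}$;

\smallskip\noindent (iii) if $\rho(G)=\beta$, then $\rho(F)=\alpha$ and $|F-R_\alpha|_{x+1}\le\delta/2$.
\end{lemma}

\pf Put $x'=x+C_0-72$. Until the last two paragraphs, all constants are independent of $C_0$.

\medskip

{\it The model flow.} Consider the vector field
$$V(z)=A+\eta\cos2\pi z,\qquad\eta=e^{-x'-50},\qquad A=\sqrt{\alpha^2+\eta^2}.$$
Its real flow takes time $1/\alpha$ to go once around the circle. On $\St_{x'+40}$ we have $|V|\le1.01$ and $|V'|\le10^{-3}$. The flow starting from $\overline{\St}_{x'}$ is therefore defined for complex times of modulus at most $5$, and along it $V$ changes by a factor within $1/100$ of $1$. Let $F_0$ be the time-one map.

The field $V$ is real and positive on the imaginary axis. Put
$$Y=\int_0^{x'/2\pi}\frac{d\tau}{V(i\tau)} .$$
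Treating the cases $\eta\le\alpha$ and $\eta>\alpha$ separately, we get
$$2\pi Y\le\int_0^\infty\frac{d\tau}{\alpha+\eta e^\tau/2}=\frac1\alpha\log\Big(1+\frac{2\alpha}\eta\Big)\le r_\alpha(x'+52)\le y-20 .$$
So the rectangle $Q=\{|\Re u|<4,\ |\Im u|<Y+2\}$ lies in $\St_{y-7}$. The solution of $\Psi'=V\circ\Psi$ with $\Psi(0)=0$ is holomorphic on $Q$, and maps $i[-Y,Y]$ onto the part of the imaginary axis in $\overline{\St}_{x'}$. The argument of $\Psi'$ is close to $0$, so $\Psi$ is injective on $Q$. It conjugates $T$ to $F_0$.

\medskip

{\it Gluing.} Let $G_1=G-\beta$. On $Q$, Cauchy's estimate gives
\begin{equation}\label{small}
|G_1(u)-u|+|G_1'(u)-1|\le C\delta\,e^{2\pi|\Im u|-y}.
\end{equation}
The map $\Theta=\Psi\circ G_1\circ\Psi^{-1}$ commutes with $F_0$ where defined, and hence so does $\tilde T=\Theta\circ T$.

Let $D=\St_{x'}\cap\{-1\le\Re z\le0\}$. Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[-1/4,\infty)$. The set
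$$W=D\cap\Psi\big(Q\cap\{-1/2\le\Re u\le0\}\big)$$
is the part of $D$ between the imaginary axis and its image under the flow at time $-1/2$. It lies in $\{\Re z>-0.6\}$. Define $K$ on $D$ to be the identity outside $W$, and on $W$ put
$$K(\Psi(u))=\Psi\big(u+\chi(\Re u)(G_1(u)-u)\big).$$
For small $\delta$, this is an embedding whose derivative is close to the identity. It equals $\Theta$ near the right side of $D$. Hence $\tilde T$ maps the left side of $K(D)$ onto its right side.

Let $\mu$ be the Beltrami coefficient of $K$, extended periodically and by zero outside $\St_{x'}$. By \eqref{small} and the bound on $|\Psi'|$, both $\|\mu\|_\infty$ and $\int_D|\mu|$ are at most $C\delta$. Let $\Lambda$ be the quasiconformal homeomorphism of $\C$ with coefficient $\mu$ which fixes $0$ and commutes with $T$. We have
$$\bar\partial\Lambda=\mu\,(1+\Pi\,\bar\partial\Lambda),\qquad\Lambda-\id=\cot(\pi\,\cdot)*\bar\partial\Lambda+\hbox{const},$$
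where the convolution and the Beurling transform $\Pi$ are those of the cylinder $\C/\Z$. For small $\delta$, the first equation bounds $\bar\partial\Lambda$ in $L^2$ and $L^4$, and then in $L^1$ by the Cauchy--Schwarz inequality. The kernel belongs to $L^{4/3}+L^\infty$, so $|\Lambda-\id|\le C$.

The map $\psi=\Lambda\circ K^{-1}$ is conformal on $K(D)$, and $\psi\circ\tilde T=T\circ\psi$ on the left side. It therefore identifies the annulus obtained by gluing the sides of $K(D)$ with $\Lambda(\St_{x'})/\Z$. This annulus contains $\St_{x'-C}/\Z$.

Away from the top and bottom, a flow line can leave $K(D)$ in positive time only through the right side, and in unit time it crosses the seam at most twice. Since $F_0$ commutes with $\tilde T$ along these flow lines, it induces a holomorphic map of the glued annulus away from its boundary. Transporting it by $\psi$, and increasing $C$, we get a map $F$ commuting with $T$ such that
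\begin{equation}\label{bounded}
F\hbox{ is holomorphic and }|F-\id|\le C\hbox{ on }\St_{x'-C}.
\end{equation}

The maps $K$ and $\mu$ depend holomorphically on $G$, and so does $\Lambda$ by the Ahlfors--Bers theorem (\cite{ab}). Differentiating $\psi\circ K=\Lambda$ with respect to the conjugate of a parameter shows that $\psi$ depends holomorphically on $G$. Hence so does $F=I(G)$.

\medskip

{\it Real data.} If $G$ is real, so are $K$, $\Lambda$ and $F$. Extend $\Psi$ along $\R$ as the real flow line through $0$, so that $\Psi(u+1/\alpha)=\Psi(u)+1$. In the coordinate $u$, the map $F_0$ is $T$, and $\tilde T$ is
$$u\mapsto G(u+b+\beta)-\beta .$$
Put $h(u)=\psi(\Psi(u-\beta))$ on the interval $J$ corresponding to $K(D)\cap\R$, and extend $h$ by the first relation in (i). The result is analytic across the endpoints of $J$, because $\psi$ is conformal across the seam. This proves (i), which implies
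$$\rho(F)=1/(b+\rho(G)).$$

If $\rho(G)=\beta$, then $\rho(F)=\alpha$, so $F-R_\alpha$ vanishes somewhere on $\R$. By \eqref{bounded} and Fourier expansion, $|F-R_\alpha|_{x+1}\le Ce^{x-x'}$. We now fix $C_0$ so large that this is at most $\delta/2$ and $x'-C\ge x+2$. This proves (iii).

Finally, $\max V/\min V=(A+\eta)^2/\alpha^2\le2\alpha^{-2}$ on $\R$. Since $V(0)\ge\eta$, the map $\psi$ extends univalently to discs of radius $c\eta$ about the points of $K(D)\cap\R$, for an absolute $c>0$. The images are bounded, so $\psi'\le C/\eta$ at these points. For small $\delta$ the map $\Lambda^{-1}$ is uniformly $\frac12$-H\"older on bounded sets, so the discs of half that radius have images of diameter at least $\eta^2/C$. Koebe's theorem gives $\psi'\ge\eta/C$. As $\eta$ is a constant multiple of $e^{-x}$, this proves (ii). $\diamond$

\medskip

We record two consequences of the relations in (i). For integers $p$ and $q$,
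\begin{equation}\label{word}
F^{bq+p}\circ T^{-q}=h\circ(G^q\circ T^{-p})^{-1}\circ h^{-1}.
\end{equation}
Also, any point of $\R$ and its image under $F^k$ can be moved into $h(J)$ by integer translations, which gives
\begin{equation}\label{dist}
\sup_{k\in\Z}\sup_\R DF^k\le\frac{\max_Jh'}{\min_Jh'}\ \sup_{k\in\Z}\sup_\R DG^k .
\end{equation}

For finitely many steps we need a version with no condition on the heights.

\begin{lemma}\label{thin} Let $G_*\in\id+E_y$ be a circle diffeomorphism with $0<\rho(G_*)<1$, and let $b\ge1$ be an integer. There are $\sigma>0$ and a holomorphic map $I$ from a complex neighbourhood of $G_*$ to a bounded set of maps holomorphic on $\St_\sigma$ and commuting with $T$, such that Lemma \ref{glue}(i) holds for real $G$. The ratio $\max_Jh'/\min_Jh'$ is bounded on this neighbourhood.
\end{lemma}

\pf The map $T^b\circ G_*$ has no real fixed point. Its quotient on a thin neighbourhood of a fundamental interval is a symmetric annulus. Uniformizing this annulus gives an analytic diffeomorphism $h_*$ of $\R$ conjugating $T^b\circ G_*$ to $T$.

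For $G$ near $G_*$, the map $\tilde T=h_*\circ T^b\circ G\circ h_*^{-1}$ is close to $T$ on a fixed complex neighbourhood of $[-4,4]$, and commutes with $F_0=h_*\circ T\circ h_*^{-1}$. Repeat the gluing above in a fixed thin strip, with $K=\id+\chi(\Re z)(\tilde T\circ T^{-1}-\id)$. The maps $K$, $\Lambda$ and $\psi$ are now uniformly close to the identity. The assertions follow as before, with $h=\psi\circ h_*$. $\diamond$

\section{Proofs of main results}

\noindent{\bf Proof of parts (i) of Theorems \ref{global}, \ref{local} and \ref{smooth}:} Fix a parameter $t_0$. The map $f_{t_0}+a(t_0)$ is conjugate to $R_\alpha$ by an analytic (respectively smooth) diffeomorphism $h$. This follows from Theorem \ref{lin}, or in the local case from Theorem \ref{normal}. Write
$$h^{-1}\circ(f_t+a)\circ h=R_\alpha+\varphi_{t,a}.$$
Near $(t_0,a(t_0))$, this map has rotation number $\alpha$ exactly when $c(\varphi_{t,a})=0$. Differentiating the identity in Theorem \ref{normal} shows that the derivative of $c$ at $0$ is $\varphi\mapsto-\int_0^1\varphi$. Since $\partial_a\varphi_{t,a}>0$, the implicit function theorem gives the regularity of $a(t)$. The conjugacy of $f_t+a(t)$ to $R_\alpha$ then has the same regularity, and so do the densities of the measures $\mu_s(t)$. $\diamond$

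\bigskip

\noindent{\bf Proof of Theorems \ref{global}(ii) and \ref{local}(ii):} By Proposition \ref{crit}, it suffices to construct an $E_\sigma$-resonant map with rotation number $\alpha$. Take $C_0$ from Lemma \ref{glue}, and $m,x_j,y_j,\NN$ from Proposition \ref{heights}. Below, $C$ denotes constants independent of $n$.

\medskip

{\it The map $g$.} For $j\ge m$, let $I_j$ be the map of Lemma \ref{glue} for $\alpha_j$ and $x_j$. It is defined on $\UU(\alpha_{j+1},y_{j+1})$. Start with $R_{\alpha_N}$ and apply $I_{N-1},\dots,I_m$ in turn, which is possible by (iii) since $y_j\le x_j$. Letting $N\to\infty$ and using Montel's theorem, we obtain maps $F_j$, $j\ge m$, with
$$F_j=I_j(F_{j+1}),\qquad\rho(F_j)=\alpha_j,\qquad|F_j-R_{\alpha_j}|_{x_j+1}\le\delta/2 .$$
For $j=m-1,\dots,0$, let $I_j$ be given by Lemma \ref{thin} with $G_*=F_{j+1}$ and $b=b_{j+1}$, and put $F_j=I_j(F_{j+1})$. Then $g=F_0$ has rotation number $\alpha$, and $g-\id\in E_\sigma$ for some $\sigma>0$.

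If $\alpha$ is not a Brjuno number, then $m=0$ and $x_0$ is at our disposal. So $\sigma$ can be prescribed, and $|g-R_\alpha|\le\delta e^{\sigma-x_0}$ on $\St_\sigma$ is as small as we wish.

\medskip

{\it The maps $g_n$.} For $j\ge m$, Cauchy's estimate shows that $I_j$ is $Ce^{x_j}$-Lipschitz from $|\cdot|_{y_{j+1}}$ to $|\cdot|_{x_j}$ on the ball of radius $\delta/4$ about $F_{j+1}$. By geometric growth,
$$\sum_{m\le j<n}(1+x_j)\le Cy_n .$$
Consequently the composition $\mathcal I_n=I_0\circ\dots\circ I_{n-1}$ is defined and holomorphic on the ball of radius $e^{-Cy_n}$ about $F_n$ for the norm $|\cdot|_{y_n}$. It is $e^{Cy_n}$-Lipschitz there, with the supremum norm on $\St_\sigma$ in the target.

Let $n\in\NN$ and $\lambda_n=\min(x_n,\ell_n)$. We have
$$|F_n-\id|_{y_n}\le\alpha_ne^{y_n}+\delta e^{y_n-x_n}\le2e^{y_n-\lambda_n}.$$
By \eqref{room}, the identity lies well inside the domain of $\mathcal I_n$ when $n\in\NN$ is large. Put $g_n=\mathcal I_n(\id)$. Then
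\begin{equation}\label{close}
\sup_{\St_\sigma}|g-g_n|\le e^{Cy_n-\lambda_n}.
\end{equation}

For real $G$ near the identity, let $H_G$ be the composition of the conjugacies $h$ from the $n$ steps. Applying \eqref{word} repeatedly gives
\begin{equation}\label{return}
\mathcal I_n(G)^{q_n}\circ T^{-p_n}=H_G\circ G^{(-1)^n}\circ H_G^{-1}.
\end{equation}
In particular $g_n^{q_n}=T^{p_n}$. By \eqref{dist}, Lemma \ref{glue}(ii) and \eqref{cf},
\begin{equation}\label{deriv}
Dg_n^j\le e^{Cy_n}q_n^2\qquad\hbox{for all }j .
\end{equation}

\medskip

{\it The directions.} The map $H=H_{\id}$ conjugates the group generated by $T$ to the group generated by $T$ and $g_n$. The latter is cyclic, and $T$ is the $q_n$-th power of its positive generator. Hence $H(u+q_n)=H(u)+1$, and $H'(u_0)=1/q_n$ at some point $u_0$. Let
$$G_t(u)=u+t\cos2\pi(u-u_0),\qquad\tilde\varphi_n=\frac{\partial}{\partial t}\Big|_{t=0}\mathcal I_n(G_t).$$
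The Lipschitz bound gives $\|\tilde\varphi_n\|_{E_\sigma}\le e^{Cy_n}$. We differentiate \eqref{return} at $t=0$, using $G_0=\id$ and the convergence $H_{G_t}\to H$ in $C^1_{\rm loc}$. This gives
$$(L_n\tilde\varphi_n)(H(u))=(-1)^nH'(u)\cos2\pi(u-u_0).$$
So $L_n\tilde\varphi_n$ has modulus $1/q_n$ at $H(u_0)$ and vanishes at $H(u_0+1/4)$. By \eqref{deriv}, $L_n1\le e^{Cy_n}q_n^3$. After normalizing $\tilde\varphi_n$ we obtain a unit vector $\varphi_n\in E_\sigma$ with
$$\omega_n(\varphi_n)\ge e^{-Cy_n}q_n^{-4}.$$

Finally put $P_n=\exp(C(y_n+\log q_n))$ with $C$ large. Then (R1) and (R3) hold. By \eqref{room}, $\lambda_n/\log P_n\to\infty$ along $\NN$. So (R2) follows from \eqref{close}, Cauchy's estimates and \eqref{cf}. Thus $g$ is $E_\sigma$-resonant. $\diamond$

\bigskip

\noindent{\bf Proof of Theorem \ref{smooth}(ii):} Let $g=h\circ R_\alpha\circ h^{-1}$ with $h$ smooth. As $\alpha$ is Liouville, there are reduced fractions $p_n/q_n$ with $q_n\ge2$ and $|q_n\alpha-p_n|\le q_n^{-n^2}$. Put $P_n=q_n^{\,n}$ and $g_n=h\circ R_{p_n/q_n}\circ h^{-1}$. Then (R1) and (R2) hold for large $n$. Define
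$$\tilde\varphi_n(h(u))=h'(u+p_n/q_n)\cos2\pi q_nu .$$
We have $(L_n\tilde\varphi_n)(h(u))=q_nh'(u)\cos2\pi q_nu$, and $L_n1$ is comparable to $q_n$. So $\omega_n(\tilde\varphi_n)$ is bounded below. Since $\|\tilde\varphi_n\|_{C^k}=O(q_n^k)$, the sequence $\varphi_n=P_n^{-1/2}\tilde\varphi_n$ is bounded in $C^\infty$ and satisfies (R3) for large $n$. Proposition \ref{crit} gives the first assertion.

For the second, consider smooth families over a compact interval. Fix a subinterval $J$ with rational endpoints, a rational $\epsilon\in(0,1)$, and an integer $M$. By \eqref{lip}, the families satisfying
$$|a(t+\tau)+a(t-\tau)-2a(t)|\le M|\tau|^{1+\epsilon}\qquad\hbox{whenever }t\pm\tau\in J$$
form a closed set. By Baire's theorem it suffices to show that this set has empty interior.

Let $t_0$ be the midpoint of $J$. By a theorem of Yoccoz (\cite{y95}), the smooth conjugates of $R_\alpha$ are $C^\infty$-dense among the diffeomorphisms with rotation number $\alpha$. After adding a small function independent of $t$, we may thus assume that $g=f_{t_0}+a(t_0)$ is such a conjugate. After adding a small term linear in $t-t_0$, we may assume that $(g,\varphi)$ is rough, where $\varphi=\partial_tf_t|_{t=t_0}$. By \eqref{lip},
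$$a(t_0+\tau)-a(t_0)=a_\alpha(g+\tau\varphi)+O(\tau^2).$$
So the perturbed family lies outside the closed set. $\diamond$

\section{An explicit family}

For very Liouville rotation numbers no construction is needed. Consider
$$f_t(z)=z+\frac{t}{2-\cos2\pi z},$$
which is an analytic circle diffeomorphism for small $t$. Put $\varphi(z)=1/(2-\cos2\pi z)$.

\begin{prop} (i) If $\limsup(\log q_{n+1})/q_n=\infty$, the pair $(R_\alpha,\varphi)$ is rough.

\smallskip\noindent (ii) Let $\varpi$ be any modulus of continuity. For a residual set of $\alpha$, the derivative of $t\mapsto a_\alpha(f_t)$ does not admit a multiple of $\varpi$ as modulus of continuity on any neighbourhood of $0$.
\end{prop}

\pf We have $\varphi(z)=3^{-1/2}\sum_{k\in\Z}\gamma^{|k|}e^{2\pi ikz}$, where $\gamma=2-\sqrt3>1/4$. At the rotation $R_{p/q}$, with $p/q$ reduced,
$$\frac{L\varphi}{L1}(z)=3^{-1/2}\sum_{k\in\Z}\gamma^{q|k|}e^{2\pi ikqz}.$$
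Comparing the values at $0$ and $1/(2q)$ shows that the oscillation is at least $4^{-q}$.

For (i), apply Proposition \ref{crit} with $g_n=R_{p_n/q_n}$ and $P_n=4^{q_n}$, along a subsequence on which $(\log q_{n+1})/q_n\to\infty$.

For (ii), keep $p/q$ fixed in the proof of \eqref{corner}. For small $t>0$ and irrational $\alpha$ near $p/q$, that proof gives
$$|a(t)+a(-t)-2a(0)|\ge4^{-q}t-C_q\,(t^2+|\alpha-p/q|).$$
Choose $t=t_q<1/q$ so small that $C_qt+q\,\varpi(2t)<4^{-q}/2$. For all irrational $\alpha$ in some neighbourhood of $p/q$, the second difference at $t_q$ then exceeds $q\,t_q\,\varpi(2t_q)$. The irrational numbers belonging to such neighbourhoods for arbitrarily large $q$ form a residual set. If $a'$ had modulus $M\varpi$ near $0$, the second difference would be at most $Mt\,\varpi(2t)$ for small $t$, which is impossible for these $\alpha$. $\diamond$

\end{document}
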